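\documentclass[11pt]{amsproc}

\usepackage{amsmath,amsthm,amsfonts,amssymb,setspace}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Fb}{{\mathbb F}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Sym}{{\rm Sym}}
\renewcommand{\phi}{\varphi}

\title{About the length of positive laws for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\begin{abstract}
We show that two distinct positive words of length at most $\ell$ without $r$-th powers take different values in a solvable permutation group of degree $r\,\ell^{O(1/\log\log \ell)}$. Hence a positive law for $\Sym(n)$ either has superpolynomial length or contains a power with exponent $n^{1-o(1)}$. For words without high powers, this replaces Robson's bound $O(\sqrt{\ell})$ for separation by permutation automata with $\ell^{o(1)}$.
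\end{abstract}

\maketitle

\section{Introduction}

Let $\F_2$ be the free group with basis $a,b$. A word is \emph{positive} if it involves neither $a^{-1}$ nor $b^{-1}$. Two distinct positive words $u,v$ form a \emph{positive law} for a group $G$ if $u(g,h)=v(g,h)$ for all $g,h\in G$. The length of this law is $\max(|u|,|v|)$. Short laws, with inverses allowed, were constructed for all groups of bounded order by Thom \cite{thom} and Bradford--Thom \cite{bt}, and for $\Sym(n)$ by Kozma--Thom \cite{kt}, whose words have quasi-polynomial length. All of these constructions start from high powers, which vanish because of the orders of group elements. Thom ends \cite{thom} by pointing to lower bounds, in particular for $\Sym(n)$, as the difficult side of the subject.

In this note we prove a superpolynomial lower bound. It says that short positive laws for $\Sym(n)$ cannot do without high powers: for every $\varepsilon>0$ and all large $n$, such a law either has length at least $n^{c\varepsilon\log\log n}$ or contains a factor $z^r$ with $r\geq n^{1-\varepsilon}$. Here $c>0$ is an absolute constant. The precise statements are Theorem \ref{main} and Corollary \ref{cor}, at the end of the paper. Positive laws without high powers do exist, since there are infinitely many cube-free words and only finitely many word maps on $\Sym(n)$.

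The earlier lower bounds are polynomial. For arbitrary laws, the bound $2n-O(1)$ of Buskin \cite{buskin} was recently raised to $\frac52n-O(1)$ by Beker--Mili\'cevi\'c--Mrazovi\'c \cite{bmm}. For positive laws, Robson \cite{robson} proved a bound of order $n^2$ in 1996. In the language of the separating words problem \cite{desw}, he showed that two words of length $\ell$ are separated by a permutation automaton with $O(\sqrt\ell)$ states. If the transitions need not be permutations, then $\ell^{1/3+o(1)}$ states suffice by work of Chase \cite{chase}, and the exponent has since been lowered to $1/4$, see \cite{quarter}. For constructions of positive laws we refer to \cite{bksS,xr}. Our result gives permutation automata with $\ell^{o(1)}$ states whenever all powers in the two words have exponent $\ell^{o(1)}$. We have not been able to remove this hypothesis. Thus we do not improve Robson's bound for arbitrary words, and we prove nothing about laws that involve inverses.

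The proof has two parts. In Section \ref{rep} we show that, over a cycle of random prime length, passing to a homology cover multiplies by a large factor the length up to which the path of a power-free word is essentially embedded. Homology covers are exponentially large, and we need to iterate them. The second part, in Sections \ref{mom} and \ref{ind}, replaces them by covers of degree $\ell^{o(1)}$ which retain almost the same information about a given path. Several familiar ideas enter. Lemma \ref{prime} is an instance of the determinant method of Bombieri--Pila \cite{bp}, and Lemma \ref{merge} uses Fujishige's decomposition of a polymatroid \cite{fuji}. Lemma \ref{recover} follows the interpolation and differential equation method from the list decoding of multiplicity codes \cite{gw,kopparty}. Section \ref{rep} uses the heavy paths of Sleator--Tarjan \cite{st}, in the spirit of Vishkin's deterministic sampling \cite{vishkin}.

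\section{Preliminaries}

Throughout, $\ell$ is a sufficiently large integer and
$$\lambda:=\lceil\log_2(2\ell+2)\rceil .$$
Implied constants are absolute, and all words are positive. A \emph{random prime of size $T$} is a uniformly chosen prime in $(T,2T]$. For large $T$ there are at least $T/(3\ln 2T)\geq\sqrt T$ such primes.

The \emph{positions} of a word $x=c_0\cdots c_{k-1}$ are $0,\dots,k$, and we write $x[i,j]=c_i\cdots c_{j-1}$. Let $\Omega$ be a finite right $\F_2$-set with base point $\omega$. Its edge set is $E(\Omega)=\Omega\times\{a,b\}$. Reading $x$ from $\omega$ gives a path with vertices $\omega_t=\omega\, x[0,t]$ and edges $e_t=(\omega_t,c_t)$. The \emph{count vector}
$$h(x)=e_0+\dots+e_{k-1}\in\Zb^{E(\Omega)}$$
records how often each edge is used. When $x$ is understood we put $h_t=h(x[0,t])$. The boundary of $h(x)$ is $\omega x-\omega$. So, for every prime $p$, the vector $h(x)\bmod p$ determines the endpoint $\omega x$.

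The \emph{defect} of a finite sequence is its number of terms minus its number of distinct values. Applying a map to all terms cannot decrease the defect. Deleting a term decreases it by zero or one.

\begin{lemma}\label{interp}
Let $Y\subset\Fb_p^m$ with $|Y|\leq 2^\lambda$. Every function $Y\to\Fb_p$ is given by a polynomial of degree at most $p\lambda$.
\end{lemma}
\begin{proof}
Order the monomials by degree and then lexicographically. Call a monomial standard if, as a function on $Y$, it is not in the span of the smaller ones. The standard monomials form a basis of the functions on $Y$, so there are $|Y|$ of them. Divisors of standard monomials are standard, and the $p$-th power of a variable is not. Hence a standard monomial involves at most $\lambda$ variables, each with exponent less than $p$.
\end{proof}

The next lemma lets us pass from one prime to a larger one.

\begin{lemma}\label{prime}
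Let $y_1,\dots,y_N\in\Zb^m$ have entries of absolute value at most $2^B$, where $N\leq2^\lambda$ and $B\geq1$. Let $\Delta$ be their defect modulo a prime $p$, and let $P$ be a random prime of large size $T$. Call an index $t$ \emph{isolated} if some polynomial over $\Fb_P$ of degree at most $2p\lambda$ is non-zero at $y_t$ and zero at $y_i$ for all $i\neq t$. The expected number of indices that are not isolated is at most
$$2\Delta+4NpB\lambda/\sqrt T .$$
In particular, this bounds the expected defect modulo $P$.
\end{lemma}
\begin{proof}
Select $N-\Delta$ of the vectors which are distinct modulo $p$. By Lemma \ref{interp}, the values at these vectors of suitable monomials of degree at most $p\lambda$ form a square matrix with determinant $D\neq0$. We have $\log_2|D|\leq 2NpB\lambda$. If this matrix has corank $c_P$ modulo $P$, then $P^{c_P}$ divides $D$. So the expectation of $c_P$ is at most $2NpB\lambda/\sqrt T$.

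Regard each $y_t$ as a functional on the polynomials over $\Fb_P$ of degree at most $p\lambda$. Outside a set $Z$ of $\Delta+c_P$ indices, these functionals are linearly independent. Hence at most $|Z|$ of them lie in the span of those indexed by $Z$. Let $t\notin Z$ be any other index. There are two polynomials of degree at most $p\lambda$, both non-zero at $y_t$, such that the first vanishes on $Z$ and the second vanishes at all indices outside $Z\cup\{t\}$. Their product isolates $t$. Thus at most $2|Z|$ indices are not isolated.
\end{proof}

For a map $\pi\colon I\to I'$ and $v\in\Fb_p^I$, let $\pi_*v\in\Fb_p^{I'}$ be obtained by summing over the fibres of $\pi$. We will meet random maps which are injective only after a few coordinates are discarded. The discarded coordinates may be added to precisely those that distinguish our vectors. Nevertheless, little is lost.

\begin{lemma}\label{merge}
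Let $I$ be finite, and let $v_1,\dots,v_N\in\Fb_p^I$ have defect $\Delta$, where $N\leq2^\lambda$. Let $\pi$ be a random map on $I$ which is injective on a random subset $I_0$. Suppose that $\Pr(i\notin I_0)\leq\delta$ for every $i\in I$. Then the expected defect of $\pi_*v_1,\dots,\pi_*v_N$ is at most $\Delta+2\delta\lambda N$.
\end{lemma}
\begin{proof}
Let $v$ be uniform on the set $\{v_1,\dots,v_N\}$. Write $H$ for entropy in bits and $v|_B$ for the restriction to $B\subset I$. We partition $I$ into blocks $B_1,B_2,\dots$ as follows. Given $B_{<j}=B_1\cup\dots\cup B_{j-1}$, let $B_j$ be a non-empty set $B\subset I\setminus B_{<j}$ minimizing
$$H\big(v|_B\,\big|\,v|_{B_{<j}}\big)/|B|,$$
and call the minimum $\rho_j$. Comparison with $B=B_j\cup B_{j+1}$ shows that $\rho_j\leq\rho_{j+1}$. Give each element of $B_j$ the weight $\rho_j$. By the chain rule, the total weight is $H(v)\leq\lambda$.

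Now fix $\pi$ and $I_0$. Let $C_j$ consist of those elements of $B_j$ which share their image with no other element of $I\setminus B_{<j}$. Then $v|_{C_j}$ is determined by $\pi_*v$ and $v|_{B_{<j}}$. The chain rule and the minimality of $\rho_j$ give
$$H(v\mid\pi_*v)\leq\sum_j\Big(H\big(v|_{B_j}\,\big|\,v|_{B_{<j}}\big)-H\big(v|_{C_j}\,\big|\,v|_{B_{<j}}\big)\Big)\leq\sum_j\rho_j\,|B_j\setminus C_j| .$$
An element of $I_0\cap(B_j\setminus C_j)$ shares its image with an element outside $I_0$ of at least the same weight. Distinct elements of $I_0$ give distinct such partners. So the last sum is at most twice the weight of $I\setminus I_0$, and its expectation is at most $2\delta\lambda$. Finally, $H(v\mid\pi_*v)$ is at least the proportion of values of $v$ that share their image under $\pi_*$ with another value.
\end{proof}

\section{Moments and small covers}\label{mom}

To tell $N$ polynomials over $\Fb_P$ apart by their values, one needs at least $\log_PN$ points. We show that about $\sqrt{\log_PN}$ random points and directions suffice for most of them, if gradients and restrictions to subspaces are available. This square root is the source of our saving.

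\begin{lemma}\label{recover}
Let $P$ be prime and $\sigma,d\geq1$. Let $\cF$ be a set of at most $P^{\sigma^2}$ polynomials of degree at most $d$ on $V=\Fb_P^m$. Choose $\beta_1,\dots,\beta_\sigma,\gamma_1,\dots,\gamma_{2\sigma-1}\in V$ uniformly and independently, let $U$ be the span of the $\gamma_i$, and put
$$\pi(\Phi)=\big(\nabla\Phi(\beta_j),\ \Phi|_{\beta_j+U}\big)_{1\leq j\leq\sigma}.$$
Then $\pi$ is injective on a random subset $\cF'\subset\cF$ such that
$$\Pr(\Phi\notin\cF')\leq16\sigma^2dP^{-1/4}\qquad\mbox{for every }\Phi\in\cF.$$
\end{lemma}
\begin{proof}
We may assume that $d<P/2$, since otherwise there is nothing to prove. Put $\theta=2\sigma dP^{-1/4}$. We first treat a single random point $\beta$.

\emph{Claim.} Fix sets $\cL(\beta)\subset\Fb_P^m$ of size at most $P^\sigma$, one for each $\beta\in V$. Depending on these sets and on $(\beta,\gamma_1,\dots,\gamma_{2\sigma-1})$, one can declare polynomials of degree at most $d$ to be \emph{reliable} so that:
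\begin{enumerate}
\item[(a)] each $\Phi$ satisfies $\Pr\big(\nabla\Phi(\beta)\in\cL(\beta)\mbox{ and $\Phi$ is not reliable}\big)\leq8\theta$;
\item[(b)] two reliable polynomials with the same gradient at $\beta$ and the same restriction to $\beta+U$ are equal.
\end{enumerate}

To prove this, choose a further uniform vector $\gamma_{2\sigma}$ and a uniform invertible affine map $\tau$ of $\Fb_P^{2\sigma}$. Define an affine map $\psi\colon\Fb_P^{2\sigma}\to V$ by $\psi(\tau(z))=\beta+\sum z_i\gamma_i$. Then $\psi$ and $\tau$ are independent. So, given $\psi$, the point $z^0=\tau(0)$ is uniform, and $\Pi=\tau(\{z_{2\sigma}=0\})$ is a uniform hyperplane through $z^0$. Note that $\psi(z^0)=\beta$ and $\psi(\Pi)=\beta+U$.

Let $\psi^*$ be the transpose of the linear part of $\psi$. There are at most $P^{3\sigma}$ pairs $(z,\psi^*l)$ with $l\in\cL(\psi(z))$. There are more than $P^{3\sigma}$ monomials in $4\sigma$ variables with all exponents at most $P^{3/4}$. So some non-zero combination $R(z,y)$ of these monomials vanishes at all the pairs. We choose $R$ in terms of $\psi$ and the sets $\cL(\cdot)$ alone, and expand
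$$R(z,y+y')=\sum_\alpha R_\alpha(z,y)\,(y')^\alpha .$$

Given $\Phi$, put $f=\Phi\circ\psi$. The polynomials $R_\alpha(z,\nabla f(z))$ have degree at most $\theta P$, and they are not all zero. Order the multi-indices by degree and then lexicographically, and let $\alpha$ be the first one that gives a non-zero polynomial. If $\alpha\neq0$, let $i$ be the first index with $\alpha_i>0$, and obtain $\alpha'$ by lowering $\alpha_i$ by one. Then
\begin{equation}\label{pde}
R_{\alpha'}(z,\nabla f(z))=0
\end{equation}
as a polynomial in $z$. Put $c=\nabla_yR_{\alpha'}(z^0,\nabla f(z^0))$. We call $\Phi$ \emph{regular} if $\alpha\neq0$, if $R_\alpha(z^0,\nabla f(z^0))\neq0$, and if $c$ is not parallel to $\Pi$.

Condition on $\psi$. If $\alpha=0$, then $\nabla\Phi(\beta)\in\cL(\beta)$ has probability at most $\theta$ by the Schwartz--Zippel lemma, since it forces $R(z^0,\nabla f(z^0))=0$. If $\alpha\neq0$, then the second condition for regularity fails with probability at most $\theta$. When it holds, $c_i=\alpha_iR_\alpha(z^0,\nabla f(z^0))$ is non-zero because $\alpha_i<P$, and so the third condition fails with probability at most $1/P\leq\theta$. Thus
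$$\Pr\big(\nabla\Phi(\beta)\in\cL(\beta)\mbox{ and $\Phi$ is not regular}\big)\leq2\theta .$$

Suppose that $\Phi$ and $\tilde\Phi$ are regular and have the same gradient at $\beta$ and the same restriction to $\beta+U$. They have the same $\alpha$, namely the first multi-index with $R_\alpha(z^0,\nabla f(z^0))\neq0$. Hence they have the same $c$. Subtracting their equations \eqref{pde}, we see that $g=(\Phi-\tilde\Phi)\circ\psi$ satisfies $\sum_jc_j(z)\,\partial_jg=0$ for some polynomials with $c_j(z^0)=c_j$. If $g\neq0$, its lowest homogeneous part at $z^0$ is annihilated by the derivative in direction $c$. This part has degree less than $P$, so it is constant in that direction. It also vanishes on $\Pi$, which is transversal to $c$. This is a contradiction. Hence $g=0$, and in particular $\Phi$ and $\tilde\Phi$ agree at $\beta+\gamma_{2\sigma}$.

Now call $\Phi$ reliable if it is regular with probability at least $3/4$ over the auxiliary choices $\gamma_{2\sigma}$ and $\tau$. Markov's inequality gives (a). Two polynomials as in (b) agree on at least half of $V$, so they are equal since $d<P/2$. This proves the claim.

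For $\Phi\in\cF$, let $\cF_j$ be the set of members of $\cF$ with the same gradients as $\Phi$ at $\beta_1,\dots,\beta_j$. Since $|\cF_0|\leq P^{\sigma^2}$ and $|\cF_\sigma|\geq1$, there is a first $j\in\{1,\dots,\sigma\}$ with $|\cF_j|\geq P^{-\sigma}|\cF_{j-1}|$. Let $\cL_j(\beta)$ consist of the vectors that occur as the gradient at $\beta$ for at least a proportion $P^{-\sigma}$ of $\cF_{j-1}$. Then $|\cL_j(\beta)|\leq P^\sigma$ and $\nabla\Phi(\beta_j)\in\cL_j(\beta_j)$. We put $\Phi$ into $\cF'$ if it is reliable at $\beta_j$ for the sets $\cL_j(\cdot)$.

For fixed $\Phi$ and $j$, these sets depend only on $\beta_1,\dots,\beta_{j-1}$. So (a) and a union bound over $j$ give $\Pr(\Phi\notin\cF')\leq8\sigma\theta$. Two members of $\cF'$ with the same image under $\pi$ have the same $j$ and the same sets $\cL_j(\cdot)$, so they are equal by (b).
\end{proof}

We apply this to polynomials attached to paths. Let $\Omega$ be a finite $\F_2$-set with base point $\omega$, and let $d\geq1$. The \emph{moment vector} $M(x)$ of degree $d$ of a word $x$ has the integer entries
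$$\sum_{t<|x|,\ e_t=e}h_t^{\alpha}\qquad\big(e\in E(\Omega),\ |\alpha|\leq d\big),$$
where $h^\alpha$ denotes a monomial in the coordinates of $h$. For a prime $P>d$, the \emph{moment polynomial} of $x$ is
$$\Phi_x(\zeta,\xi,\eta)=\sum_{t<|x|}\eta(e_t)\big(\zeta+\langle\xi,h_t\rangle\big)^d .$$
It is a polynomial over $\Fb_P$ of degree at most $d+1$ in a variable $\zeta$ and variables $\xi(e),\eta(e)$ for $e\in E(\Omega)$. Its coefficients are the moments multiplied by multinomial coefficients, which are non-zero modulo $P$. Thus $\Phi_x$ and $M(x)\bmod P$ determine each other. In particular, $\Phi_x$ determines $h(x)\bmod P$.

We call an $\F_2$-set \emph{solvable} if $\F_2$ induces a solvable permutation group on it.

\begin{proposition}\label{cover}
Let $\Omega$, $d$ and $P$ be as above. There is a random $\F_2$-set $\Omega'$ with an equivariant map onto $\Omega$, whose fibres have a common size at most $P^3\,2^{4\sqrt{\lambda\log_2P}}$. It is solvable if $\Omega$ is, and it has the following property. Let $\omega\in\Omega$, let $\omega'$ be uniform in the fibre over $\omega$, and let $X$ be a set of at most $2^\lambda$ words. Then there is a random map $\pi$ on $\{\Phi_x\mid x\in X\}$, injective on a random subset $\cF'$, such that:
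\begin{enumerate}
\item[(i)] $\Pr(\Phi_x\notin\cF')\leq128\lambda dP^{-1/4}$ for every $x\in X$;
\item[(ii)] for each outcome, $\pi(\Phi_x)$ is a function of $h'(x)\bmod P$, where $h'$ is the count vector in $(\Omega',\omega')$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{recover} to the moment polynomials with $\sigma=\lceil\sqrt{\lambda/\log_2P}\,\rceil$. Since $\sigma^2\leq4\lambda$, this gives (i). Write $\beta_j=(\zeta_j,\xi_j,\eta_j)$ and $\gamma_i=(\zeta_i',\xi'_i,\eta'_i)$. Put $\Omega'=\Omega\times\Fb_P^{4\sigma-1}$, with fibre coordinates $y_j,z_j$ for $j\leq\sigma$ and $w_i$ for $i\leq2\sigma-1$. Above an edge $e$ of $\Omega$, the corresponding generator acts by
$$y_j\mapsto y_j+\xi_j(e),\qquad z_j\mapsto z_j+\eta_j(e)\,y_j^{d-1},\qquad w_i\mapsto w_i+\xi'_i(e).$$
These maps lie in the $P$-group of triangular permutations of the fibre, so solvability is preserved. The action does not involve the $\zeta_j$. We may therefore take the base point $\omega'$ to have $y_j=\zeta_j$, with its other fibre coordinates uniform.

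Let $x$ have length $k$. After $t$ steps of its path we have $y_j(t)=\zeta_j+\langle\xi_j,h_t\rangle$ and $w_i(t)=w_i(0)+\langle\xi_i',h_t\rangle$. So the value of $\Phi_x$ at any point of $\beta_j+U$ is the sum, along the path, of a fixed function $E(\Omega')\to\Fb_P$. The same holds for its derivatives at $\beta_j$ with respect to $\zeta$ and $\eta(e)$. For the remaining derivatives, summation by parts gives
$$\frac{\partial\Phi_x}{\partial\xi(e)}(\beta_j)=d\sum_{t<k}\big(z_j(t+1)-z_j(t)\big)h_t(e)=d\sum_{t<k,\ e_t=e}\big(z_j(k)-z_j(t+1)\big).$$
Here $z_j(t+1)$ is a function of the $t$-th edge in $\Omega'$, and $z_j(k)$ is a function of the endpoint. Hence all these quantities are determined by $h'(x)\bmod P$.
\end{proof}

\section{Repetitions}\label{rep}

From now on we fix integers $r$ and $K$ with $2\leq r\leq\ell$ and $\lambda^3\leq K\leq\ell^{1/8}$. A word is \emph{admissible} if it has length at most $\ell$ and no factor $z^r$ with $z$ non-empty.

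A \emph{model} is a random tuple $(q,\Omega,\omega,p)$ of the following kind. The number $q$ is a random prime of size $rK^8$. The finite $\F_2$-set $\Omega$ maps equivariantly to $\Zb/q\Zb$, on which $a$ and $b$ act by adding one. The number $p$ is a prime. Finally, given the other entries, $\omega$ is uniform in $\Omega$. The last condition means that replacing $\omega$ by $\omega x$, for a fixed word $x$, does not change the distribution. Note also that the length of every closed positive path in $\Omega$ is divisible by $q$.

Let $S$ be a positive integer. A position $s$ of a word, read from some point of $\Omega$, is \emph{$S$-covered} if there are positions $i\leq s\leq j$ with $0<j-i\leq S$ and $\omega_i=\omega_j$. We say that the model is
\begin{itemize}
\item \emph{$(S,\delta)$-open} if each position of each admissible word is $S$-covered with probability at most $\delta$;
\item \emph{$(S,\delta)$-injective} if, for each admissible word of length $k\leq S$, the expected defect of $h_0,\dots,h_k$ modulo $p$ is at most $\delta(k+1)$.
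\end{itemize}
The point of the next proposition is that the scale is multiplied by $K$, while the error is multiplied only by a logarithm.

\begin{proposition}\label{gain}
If $S\geq K^4$, then every $(S,\delta)$-open model is $(KS,\,3\lambda\delta+2/K)$-injective.
\end{proposition}
\begin{proof}
We say covered for $S$-covered, and all congruences are modulo $p$. Let $x$ be admissible of length $k\leq KS$. If $k\leq S$, then $h_s\equiv h_t$ with $s\neq t$ implies that $s$ is covered, and we are done. So assume that $k>S$.

For a position $s$, put $x_s=x[s,\min(s+S,k)]$. For a word $z$, let $n(z)$ be the number of $s$ such that $z$ is a prefix of $x_s$. If $n(za)+n(zb)>0$, the \emph{heavy letter} after $z$ is $a$ when $n(za)\geq n(zb)$, and $b$ otherwise. For $n(z)>0$, let $z^*$ be obtained from $z$ by appending heavy letters for as long as possible. It is a factor of $x$, so it is admissible. A prefix $z$ of $x_s$ is \emph{light for $s$} if it is followed in $x_s$ by the letter that is not heavy. Appending that letter divides $n(\cdot)$ by at least two, so at most $\lambda$ prefixes are light for $s$. None of this depends on the model.

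Call $s$ \emph{good} if it is not covered in $x$ and if, for every $z$ that is light for $s$, the position $|z|$ is covered neither in $x_s$ nor in $z^*$ when these words are read from $\omega_s$. Each position fails to be good with probability at most $(2\lambda+1)\delta\leq3\lambda\delta$.

\emph{Claim.} Let $s,s',t,t'$ be good, with $0<s'-s\leq S$ and $0<|t'-t|\leq S$. If $h_s\equiv h_t$ and $h_{s'}\equiv h_{t'}$, then $t<t'$ and $x[s,s']=x[t,t']$.

Indeed, we have $\omega_s=\omega_t$ and $\omega_{s'}=\omega_{t'}$. Since $s$ is not covered, $e_s$ occurs exactly once among $e_s,\dots,e_{s'-1}$. If $t'<t$, then $(h_{s'}-h_s)+(h_t-h_{t'})\equiv0$ forces $e_s=e_i$ for some $t'\leq i<t$. Then $\omega_i=\omega_t$ and $t$ is covered. So $t<t'$, and the situation is now symmetric in the two factors. If one of them were a proper prefix of the other, then $s'$ or $t'$ would be covered. Thus, if they differ, their longest common prefix $z$ is followed by different letters, and we may assume that $z$ is light for $s$.

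Since $s$ is good, the edge $e_{s+|z|}$ occurs exactly once among $e_{s+|z|},\dots,e_{s'-1}$. So it also occurs among $e_{t+|z|},\dots,e_{t'-1}$, and not in the first place. Hence $\omega_{t+j}=\omega_{t+|z|}$ for some $j$ with $|z|<j<t'-t$. If $x_t[0,j]$ is a prefix of $z^*$, then $|z|$ is covered in $z^*$ read from $\omega_s$, and $s$ is not good. Otherwise, some prefix with length in $[|z|,j)$ is light for $t$. That position is covered in $x_t$, and $t$ is not good. This proves the claim.

Let $\Delta$ be the defect of the sequence $h_s\bmod p$ restricted to the good positions. Pair each good $s$ with the next good $t>s$ such that $h_s\equiv h_t$, if there is one. This gives $\Delta$ pairs, with distinct first entries and distinct second entries. Suppose that $\Delta\geq k/K$. The positions lie in $K$ intervals of length $S$, so at least $k/K^3$ of the pairs belong to the same pair of intervals. Put $m=\lfloor k/(4K^3)\rfloor\geq k/(8K^3)$. Applying the claim to the two extreme pairs, we obtain $x[s,s']=x[t,t']$ with $s'-s\geq2m$. The offset $t-s$ is positive and divisible by $q$.

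We count the offsets of such repetitions in $x$. The factor $x[s,s']$ contains one of the at most $8K^3$ blocks $x[im,(i+1)m]$. Two occurrences of a block are more than $m/r$ apart, since otherwise the block contains an $r$-th power. So each block has at most $9rK^3$ occurrences, and there are at most $72rK^6$ offsets. Each of them has at most $\lambda$ prime divisors, whereas $q$ is chosen from at least $rK^8/(6\lambda)$ primes. Hence
$$\Pr(\Delta\geq k/K)\leq432\lambda^2/K^2\leq1/K .$$
The expectation of $\Delta$ is therefore at most $2(k+1)/K$. Adding the expected number of positions that are not good finishes the proof.
\end{proof}

\section{The induction}\label{ind}

We now combine the two previous sections. Proposition \ref{gain} will be applied in a very large auxiliary $\F_2$-set, and its conclusion will be transferred to a small one. The prime $q$ stays the same throughout, so that we pay for it only once.

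\begin{proposition}\label{round}
Let $(q,\Omega,\omega,p)$ be an $(S,\delta)$-injective model, where $S\geq4K^4$ is divisible by $4$ and $\delta\geq1/K$. Let $T\leq2^\lambda$ be an integer with $T\geq\max(p,\lambda,1/\delta)$ in every outcome. Then there is a $(KS/4,\lambda^3\delta)$-injective model $(q,\Omega'',\omega'',P')$ with
$$P'\leq T^{121}\qquad\mbox{and}\qquad|\Omega''|\leq|\Omega|\exp\big(O(\sqrt{\lambda\log T})\big).$$
If $\Omega$ is solvable, then so is $\Omega''$.
\end{proposition}
\begin{proof}
Put $d=T^3$ and $d'=T^{26}$. Let $P$ and $P'$ be random primes of sizes $T^{24}$ and $T^{120}$, independent of each other and of the model.

\emph{Step 1: a large open model.} Let $\hat\Omega$ consist of all triples $(\nu,h,\Phi)$, where $\nu\in\Omega$, $h\in\Fb_P^{E(\Omega)}$, and $\Phi(\zeta,\xi,\eta)$ is a polynomial over $\Fb_P$ of degree at most $d+1$. A generator $c$ acts, with $e=(\nu,c)$, by
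$$(\nu,h,\Phi)\,c=\big(\nu c,\ h+e,\ \Phi+\eta(e)(\zeta+\langle\xi,h\rangle)^d\big).$$
Thus $(\omega,0,0)\,x=(\omega x,h(x),\Phi_x)$. The maps
$$(\nu,h,\Phi)\mapsto\big(\nu,\ h+h^0,\ \Phi(\zeta+\langle\xi,h^0\rangle,\xi,\eta)+\Phi^0\big)$$
are automorphisms of this $\F_2$-set, and they are transitive on each fibre over $\Omega$. So we may test the model $(q,\hat\Omega,\hat\omega,P)$, with $\hat\omega$ uniform, by reading words from $(\omega,0,0)$. We show that it is $(S/4,20\lambda\delta)$-open.

Fix a position $s$ of an admissible word. Suppose that it is $(S/4)$-covered in $\hat\Omega$ by $i\leq s\leq j$, where $2^{\kappa-1}<j-i\leq2^\kappa$ for an integer $0\leq\kappa\leq\lambda$. Let $W$ be the set of positions at distance at most $2^\kappa$ from $s$. It spans a factor of length at most $S$, and $|W|\leq6(j-i)$. The moment polynomials at $i$ and $j$ coincide, so
$$\sum_{i\leq t<j}\phi(h_t)=0$$
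for every polynomial $\phi$ over $\Fb_P$ of degree at most $d$. As $2p\lambda\leq d$, none of the indices $i,\dots,j-1$ is isolated in the sequence $(h_t)_{t\in W}$. On the other hand, this sequence has expected defect at most $\delta|W|$ modulo $p$. By Lemma \ref{prime} with $B=\lambda$, the expected proportion of indices that are not isolated is at most $2\delta+4\lambda^2T^{-11}\leq3\delta$. By Markov's inequality, each value of $\kappa$ contributes probability at most $18\delta$. The total is at most $20\lambda\delta$.

By Proposition \ref{gain}, this model is $(KS/4,62\lambda^2\delta)$-injective.

\emph{Step 2: the first small cover.} Apply Proposition \ref{cover} to $\Omega,d,P$ to obtain $(\Omega',\omega')$. The bound in (i) is at most $\delta$. Let $x=c_0\cdots c_{k-1}$ be admissible with $k\leq KS/4$. Take for $X$ the set of its prefixes, and write $\Phi_t$ for the moment polynomial of $x[0,t]$. Since $\Phi_t$ determines $h_t\bmod P$ and $\omega_t$, we may identify the $t$-th edge of the path in $\hat\Omega$ with $(\Phi_t,c_t)$.

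Condition on $(q,\Omega,\omega,P)$, and apply Lemma \ref{merge} to the count vectors in $\hat\Omega$ and the map $(\Phi,c)\mapsto(\pi(\Phi),c)$. After averaging, we find that the formal sums
$$v_t=\sum_{i<t}\big(\pi(\Phi_i),c_i\big)\qquad(0\leq t\leq k),$$
with coefficients in $\Fb_P$, have expected defect at most $63\lambda^2\delta(k+1)$. By (ii) and Lemma \ref{interp}, each coordinate of $v_t$ has the form
$$\sum_{i<t,\ c_i=c}\phi(h'_i),$$
where the polynomial $\phi$ does not depend on $t$ and has degree at most $P\lambda\leq d'$. Hence $v_t$ is a function of $M'_t\bmod P$, where $M_t'$ is the moment vector of degree $d'$ of $x[0,t]$ in $\Omega'$. So the vectors $M'_t$ have expected defect at most $63\lambda^2\delta(k+1)$ modulo $P$.

\emph{Step 3: the second small cover.} The entries of $M'_t$ are at most $\ell^{d'+1}\leq2^{2\lambda d'}$. By Lemma \ref{prime}, the expected defect of these vectors modulo $P'$ is at most
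$$\big(126\lambda^2\delta+16\lambda^2T^{-10}\big)(k+1)\leq127\lambda^2\delta(k+1).$$
The corresponding moment polynomials over $\Fb_{P'}$ have the same defect. Apply Proposition \ref{cover} to $\Omega',d',P'$ to obtain $(\Omega'',\omega'')$. The bound in (i) is again at most $\delta$. Among the prefixes whose polynomials lie in the new set $\cF'$, equal count vectors in $\Omega''$ modulo $P'$ imply equal polynomials. So the count vectors in $\Omega''$ have expected defect at most $128\lambda^2\delta(k+1)\leq\lambda^3\delta(k+1)$ modulo $P'$.

The two covers were chosen independently of $x$ and of the base points, and $\omega''$ is uniform. Thus we have obtained a model. Its size and solvability follow from Proposition \ref{cover}.
\end{proof}

We can now prove the main result. Set
$$J=\lfloor(\ln\lambda)/20\rfloor,\qquad K=4\lceil\ell^{1/J}\rceil,$$
and, for $0\leq j\leq J$,
$$S_j=K^8(K/4)^j,\qquad\delta_j=\lambda^{3j-3J-2},\qquad T_j=\big(\lambda^{3J+2}\big)^{121^j}.$$
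For large $\ell$ we have $\lambda^{3J+2}\leq K\leq\ell^{1/8}$ and $\log T_J\leq\lambda^{1/4}$. The model with $\Omega=\Zb/q\Zb$ and $p=2$ is $(S_0,\delta_0)$-injective, because $q>S_0$. After $J$ applications of Proposition \ref{round} we obtain a solvable $(S_J,\lambda^{-2})$-injective model, with $S_J\geq4\ell$, with $p\leq T_J$, and with
$$|\Omega|\leq2rK^8\exp\big(O(J\lambda^{5/8})\big)\leq r\,\ell^{O(1/\log\log\ell)} .$$

Let $u\neq v$ be admissible. If their lengths differ, they take different values in a cyclic group of order $O(\log\ell)$. Otherwise we cancel their longest common prefix, so that they begin with different letters. Apply Step 1 to the last model, with $T=T_J$ and $\delta=\lambda^{-2}$. With probability at least $1-40/\lambda$, neither of the two paths in $\hat\Omega$ returns to its starting point. Fix such an outcome. The first edge of $u$ is used once by $u$ and never by $v$, so their count vectors in $\hat\Omega$ differ modulo $P$.

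Now carry out Step 2 with $X$ the set of all prefixes of $u$ and $v$, applying Lemma \ref{merge} to these two count vectors only. The expected defect is at most $4/\lambda<1$. So for some $(\Omega',\omega')$, the moment vectors $M'(u)$ and $M'(v)$ of degree $d'$ are different. A non-zero entry of their difference has at most $2\lambda d'$ prime divisors, so they also differ modulo some prime $P'$ in $(T^{120},2T^{120}]$. The two moment polynomials over $\Fb_{P'}$ are then distinct and have degree less than $P'$. Hence they take different values at some point $(\zeta,\xi,\eta)$. Let $\F_2$ act on $\Omega'\times\Fb_{P'}^2$, above an edge $e$ of $\Omega'$, by
$$(y,z)\mapsto\big(y+\xi(e),\ z+\eta(e)\,y^{d'}\big).$$
If we read a word from $(\omega',\zeta,0)$, the last coordinate of the endpoint is the value of its moment polynomial at $(\zeta,\xi,\eta)$. So $u$ and $v$ act differently. This $\F_2$-set is solvable and has size at most $|\Omega|\exp(O(\lambda^{5/8}))$. We have proved the following theorem.

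\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all sufficiently large $\ell$ and all $2\leq r\leq\ell$. Let $u$ and $v$ be distinct positive words of length at most $\ell$, neither of which has a factor $z^r$ with $z$ non-empty. Then there are permutations $g,h$ of a set of size at most
$$r\cdot\ell^{\,C/\log\log\ell}$$
which generate a solvable group and satisfy $u(g,h)\neq v(g,h)$.
\end{theorem}

Taking $c=1/(2C)$, $r=\lceil n^{1-\varepsilon}\rceil$ and $\ell=\lfloor n^{c\varepsilon\log\log n}\rfloor$, we obtain the bound announced in the introduction.

\begin{corollary}\label{cor}
There is a constant $c>0$ with the following property. For $0<\varepsilon<1$ and all sufficiently large $n$, every positive law for $\Sym(n)$ of length at most $n^{c\varepsilon\log\log n}$ contains a power with exponent at least $n^{1-\varepsilon}$. This remains true if the law is only assumed to hold in the solvable subgroups of $\Sym(n)$.
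\end{corollary}

The hypothesis on powers was used only to count offsets at the end of the proof of Proposition \ref{gain}. It is nevertheless essential to the method, because the path of a very high power cannot be embedded in a small $\F_2$-set. Nor is it enough to treat each power as a single letter. For example, the word $\prod_ia^ib$ becomes periodic in every finite group, although its exponents are all different. We expect that all positive laws for $\Sym(n)$ have superpolynomial length. A proof along the present lines would have to handle such polynomial families of exponents.

\end{document}
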